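\documentclass[aps,pra,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{amsthm,framed,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcounter{boxno}
\newenvironment{infobox}[1]{\begin{framed}\refstepcounter{boxno}\noindent\textbf{Box \theboxno. #1}\par\smallskip}{\end{framed}}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ntr}{\overline{\operatorname{Tr}}}

\begin{document}

\title{Locating the quantum advantage threshold:\\ sharp depth limits for noisy local processors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum processor that cannot reset its qubits heats up as it runs, and eventually a classical computer can reproduce its output. For nearest-neighbor processors on a $D$-dimensional lattice with error rate $\ep$, this was recently shown to happen by depth $O(\ep^{-1}\log\ep^{-1})$. However, hardness was known only up to depths of order $\ep^{-1}$. Here we close this gap and determine the leading constant. For $D\ge2$, sampling with relative error becomes easy at depth $(D+o(1))\,\ep^{-1}\ln(1/\ep)$, and no earlier unless the polynomial hierarchy collapses. We also show that sampling in total variation distance becomes easy at half of that depth. Our polynomial-time sampler replaces the cluster expansion by a linear program, and needs correlations to be small only on average. Finally, we prove that the constant $D/2$ cannot be lowered unless all constant-depth local circuits with noisy preparation and noisy gates are easy to sample. The results concern the limit of small $\ep$.
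\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Every physical computer produces entropy and has to dispose of it. A fault-tolerant quantum computer does so by measuring and resetting qubits while it runs. A \emph{noisy intermediate-scale quantum (NISQ)} device~\cite{Preskill} does not. It is initialized once, executes its gates, and is read out once. The first claims of quantum advantage were made with devices of this kind~\cite{Arute}.

In their 2022 review, Fedorov, Gisin, Beloussov and Lvovsky~\cite{Review} placed this technology at the threshold of quantum advantage. They proposed to assess devices by benchmarks such as size, error rate and connectivity, but did not derive the position of the threshold from those benchmarks. The depth that enters the quantum volume, $1/(n\ep)$ for $n$ qubits with error rate $\ep$, tells us when the first error occurs. It does not tell us when a classical computer catches up.

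The purpose of this paper is to compute the latter depth for processors with nearest-neighbor connectivity (Box~\ref{box:model}). It turns out that there are two answers, depending on how faithful the classical imitation has to be. Our argument has three parts.
\begin{itemize}
\item We bound the \emph{correlations} in the output, both for the worst outcome and on average (Sec.~\ref{sec:weights}). The average becomes small twice as early.
\item We give a \emph{classical sampler} for which the average bound suffices (Sec.~\ref{sec:sampler}).
\item We show that a processor can \emph{cool} some of its qubits, and thereby keep computing almost until these bounds apply (Sec.~\ref{sec:cooling}).
\end{itemize}
Earlier work is discussed in Sec.~\ref{sec:history}, and the results are stated in Sec.~\ref{sec:results}.

\begin{infobox}{Basic concepts.}\label{box:model}
\textbf{Circuits.} The $n$ qubits fill a box in $\mathbb Z^D$ and start in $|0\rangle$. A \emph{layer} consists of gates on single qubits and on nearest-neighbor pairs, with disjoint supports. A gate may be any unital channel, that is, one that preserves the maximally mixed state. After each of the $d$ layers, every qubit undergoes depolarizing noise
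\[
\mathcal N(\rho)=\lambda\rho+(1-\lambda)\Tr(\rho)\,I/2,\qquad \lambda=1-\ep,\quad 0<\ep<1 .
\]
All qubits are then measured in the computational basis, which gives a distribution $P$. We write $\mathcal C(D,\ep,d)$ for the class of these circuits. The parameters $D,\ep,d$ are fixed while $n$ grows.

\textbf{Sampling.} Consider a classical algorithm that receives a circuit and an accuracy $\alpha\in(0,1)$, runs in time $\mathrm{poly}(n,1/\alpha)$, and outputs a sample from a distribution $\tilde P$. The class is \emph{easy with additive error} if such an algorithm achieves $\frac12\sum_x|\tilde P(x)-P(x)|\le\alpha$. It is \emph{easy with relative error} if one achieves $|\tilde P(x)-P(x)|\le\alpha P(x)$ for all $x$. The additive error is what a limited number of experimental runs can detect. The relative error also covers exponentially rare outcomes.

\textbf{Precision.} We take $\ep$ and the gate entries to be rational. Other gates can be rounded to polynomially many bits with negligible relative error, because the last round of noise ensures $P(x)\ge(\ep/2)^n$.
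\end{infobox}

\section{A short history of the threshold}\label{sec:history}

In 1996, Aharonov, Ben-Or, Impagliazzo and Nisan~\cite{ABIN} showed that the output of a noisy circuit without resets approaches the uniform distribution after a depth logarithmic in $n$. They also showed that, with unrestricted connectivity, majority gates can purify qubits and keep a computation alive for nearly that long. In 2016, Fujii and Tamate~\cite{FT} proved that shallow three-dimensional circuits with weak noise are hard to sample with relative error. Padding their circuits with idle layers gives hardness up to depths of order $1/\ep$.

Efficient samplers were first found for special families. These include random circuits~\cite{AGLLV}, commuting circuits~\cite{RWL} and Clifford circuits~\cite{NRHG}. For commuting circuits with dephasing noise and unrestricted connectivity, Rajakumar, Watson and Liu~\cite{RWL} showed that the critical depth is of order $\ep^{-1}\log\ep^{-1}$. In 2025, Nelson, Rajakumar and Gullans~\cite{NRG} turned to arbitrary local circuits. They bounded the terms of an inclusion--exclusion expansion of the output in trace norm, and conjectured that such circuits become simulable at a depth independent of $n$. At the same time, Zhang \emph{et al.}~\cite{ZLJG} applied the cluster expansion to circuits with strong noise.

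The work closest to ours is that of Nelson, Rajakumar, Yin, Zhang and Gullans~\cite{NRYZG} from 2026. By combining the cluster expansion with hypercontractivity, they proved that $\mathcal C(D,\ep,d)$ is easy with relative error above a critical depth
\begin{equation}\label{eq:prior}
d_{\rm crit}=O\!\left(\frac D\ep\log\frac D\ep+\frac{3^D}\ep\right),
\end{equation}
with a running time that remains polynomial when $d$ grows with $n$. This left a logarithmic gap to the known hardness. It also left open whether additive error permits an earlier simulation. Table~\ref{tab:results} compares these results with ours.

\begin{table}[h]
\caption{Sampling from arbitrary local circuits at small error rate $\ep$. Hardness with relative error assumes that the polynomial hierarchy does not collapse.}\label{tab:results}
\begin{tabular}{l|l|l|l}
\hline\hline
Source & Error & Range of $\ep d$ & Status\\ \hline
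Ref.~\cite{FT} & relative & below a constant & hard ($D=3$)\\
Ref.~\cite{NRYZG} & relative & above $O(D\log(D/\ep)+3^D)$ & easy\\ \hline
Theorem~\ref{thm:hard} & relative & below $D\ln(1/\ep)-O(1)$ & hard ($D\ge2$)\\
Theorem~\ref{thm:easy}(b) & relative & above $(D+o(1))\ln(1/\ep)$ & easy\\
Theorem~\ref{thm:emulate} & additive & below $(D/2-o(1))\ln(1/\ep)$ & emulates shallow noisy circuits\\
Theorem~\ref{thm:easy}(a) & additive & above $(D/2+o(1))\ln(1/\ep)$ & easy\\
\hline\hline
\end{tabular}
\end{table}

\section{How deep can a noisy processor go?}\label{sec:results}

A simple count suggests the answer. After $d$ idle layers, a qubit retains the polarization $\langle Z\rangle=\delta\approx e^{-\ep d}$. Within one coherence time $1/\ep$, it can interact with about $W=\ep^{-D}$ other qubits. A majority vote among them yields a clean bit if $W\delta^2\gg1$. If we may \emph{postselect} on the rare event that all of them agree, $W\delta\gg1$ is enough. The two conditions fail at $\ep d\approx\frac D2\ln(1/\ep)$ and $\ep d\approx D\ln(1/\ep)$, respectively. The following theorems make this count rigorous.

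\begin{theorem}[Classical sampling]\label{thm:easy}
For every $D\ge1$ there is a constant $C_D$, given in Eq.~\eqref{eq:constants}, such that:
\begin{enumerate}
\item[(a)] if $\ep d\ge\frac D2\ln(4d)+C_D$, then $\mathcal C(D,\ep,d)$ is easy with additive error;
\item[(b)] if $\ep d\ge D\ln(4d)+C_D$, then $\mathcal C(D,\ep,d)$ is easy with relative error.
\end{enumerate}
\end{theorem}

\begin{theorem}[Hardness with relative error]\label{thm:hard}
For every $D\ge2$ there are constants $C,\ep_1>0$ with the following property. Suppose that $\ep<\ep_1$ and
\[
3\le d\le\ep^{-1}\big[D\ln(1/\ep)-C\big].
\]
If the unitary circuits in $\mathcal C(D,\ep,d)$ can be sampled in polynomial time with relative error $1/2$, then the polynomial hierarchy collapses to its third level.
\end{theorem}

For the third theorem, let $\mathcal C'(D,\ep_0,d_0)$ consist of the circuits in $\mathcal C(D,\ep_0,d_0)$ whose first layer is idle. In other words, their state preparation is noisy too.

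\begin{theorem}[Emulation of shallow circuits]\label{thm:emulate}
For all $D$, $\ep_0$, $d_0$ and $a>0$ there is $\ep_1>0$ with the following property. Suppose that $\ep<\ep_1$ and
\[
d_0\le d\le(D/2-a)\,\ep^{-1}\ln(1/\ep).
\]
If $\mathcal C(D,\ep,d)$ is easy with additive error, then so is $\mathcal C'(D,\ep_0,d_0)$.
\end{theorem}

Let $d_{\rm rel}(\ep)$ and $d_{\rm add}(\ep)$ be the least depths from which on all classes $\mathcal C(D,\ep,d)$ are easy with relative and additive error, respectively.

\begin{corollary}
Let $D\ge2$ and $\ep\to0$. Unless the polynomial hierarchy collapses,
\begin{equation}\label{eq:drel}
D\ln(1/\ep)-O(1)\le\ep\,d_{\rm rel}\le D\ln(1/\ep)+D\ln\ln(1/\ep)+O(1).
\end{equation}
Unconditionally, $\ep\,d_{\rm add}\le\frac D2[\ln(1/\ep)+\ln\ln(1/\ep)]+O(1)$. Moreover, either every class $\mathcal C'(D,\ep_0,d_0)$ is easy with additive error, or
\begin{equation}\label{eq:dadd}
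\ep\,d_{\rm add}=(D/2+o(1))\ln(1/\ep).
\end{equation}
\end{corollary}

\begin{proof}
The lower bounds follow from Theorems~\ref{thm:hard} and~\ref{thm:emulate}. For the upper bounds, put $z=\ep d$ and $\nu=D$ or $D/2$. The condition of Theorem~\ref{thm:easy} reads $z-\nu\ln z\ge\nu\ln(4/\ep)+C_D$, and its left side increases for $z>\nu$. For small $\ep$, it holds at $z=\nu\ln(1/\ep)+\nu\ln\ln(1/\ep)+C_D+\nu\ln(8\nu)$, since this number is at most $2\nu\ln(1/\ep)$.
\end{proof}

Between the two thresholds lies a window in which the circuits are hard with relative error and yet easy with additive error. By Theorem~\ref{thm:hard}, no relative-error algorithm, including that of Ref.~\cite{NRYZG}, can cover this window unless the polynomial hierarchy collapses.

We work at fixed $d$ throughout. The polynomial in Theorem~\ref{thm:easy} can nevertheless be chosen independently of $d$: only finitely many depths lie below the value~\eqref{eq:prior}, and above it one can use the algorithm of Ref.~\cite{NRYZG}.

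\section{Noise makes correlations small}\label{sec:weights}

\subsection{Cells and weights}

Following Refs.~\cite{NRG,NRYZG}, we cut the lattice into cubic \emph{cells} of side $2d$, possibly truncated at the boundary. A cell has at most $b=(2d)^D$ qubits, and at most $V=(4d)^D$ qubits lie within distance $d$ of it. Two cells are neighbors if they touch, even at a corner, so each has at most $\Delta=3^D-1$ neighbors. Two sets of cells are \emph{separated} if they are disjoint and no cell of one is a neighbor of a cell of the other. We write $x_A$ for the outcomes in a set $A$ of cells. Three facts will be needed.
\begin{enumerate}
\item[(F1)] Outcomes in separated sets are independent, because their backward light cones are disjoint.
\item[(F2)] For a cell $v\notin A$, we have $P(x_v|x_A)\ge(\ep/2)^b$, because the last round of noise replaces all of $v$ by random bits with probability at least $\ep^b$.
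\item[(F3)] A marginal on $k$ cells can be computed exactly in time $2^{O(kV)}$ times a polynomial in the input length, by simulating its light cone.
\end{enumerate}
Let $u$ be the uniform distribution. We define the normalized marginals and the \emph{weights}
\[
Z_A(x)=\frac{P(x_A)}{u(x_A)},\qquad w_S(x)=\sum_{T\subseteq S}(-1)^{|S\setminus T|}Z_T(x).
\]
Then $Z_A>0$, $\E_uZ_A=1$ and $w_\emptyset=1$. M\"obius inversion and (F1) give
\begin{equation}\label{eq:polymer}
Z_A=\sum_{S\subseteq A}w_S,\qquad w_{S\cup S'}=w_Sw_{S'}\quad\text{for separated }S,S'.
\end{equation}
We fix the constants
\begin{equation}\label{eq:constants}
\zeta=2^{-(\Delta+1)(2\Delta+7)},\qquad\eta=2^{-2\Delta-1}\zeta,\qquad C_D=2+2^D\ln(8/\eta).
\end{equation}

\begin{infobox}{Hypercontractivity.}\label{box:hyper}
For a Hermitian operator $O$ on $k$ qubits, let $\ntr\,O=2^{-k}\Tr O$ and $\|O\|_q=(\ntr|O|^q)^{1/q}$. Unital channels and their adjoints do not increase these norms. King~\cite{King} proved that
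\[
\|\mathcal N^{\otimes k}(O)\|_{q'}\le\|O\|_q\qquad\text{whenever }1<q\le q'<\infty\text{ and }\lambda^2\le\frac{q-1}{q'-1}.
\]
Applying this $t$ times, we find that any $t$ noisy layers $\Psi$ satisfy
\begin{equation}\label{eq:hyper}
\|\Psi(O)\|_2\le\|O\|_{1+\lambda^{2t}},\qquad\|\Psi^\dagger(O)\|_2\le\|O\|_{1+\lambda^{2t}} .
\end{equation}
We also use that a basis state of $k$ qubits obeys
\begin{equation}\label{eq:pure}
\big\|2^k|x\rangle\langle x|\big\|_q=2^{k(1-1/q)}\le2^{k(q-1)} .
\end{equation}
\end{infobox}

\subsection{The average decays earlier}

The next lemma uses the combination of hypercontractivity (Box~\ref{box:hyper}) and $2$-norm contraction introduced in Ref.~\cite{NRYZG}. Part (b) is the type of estimate proved there, with the leading constant tracked. Part (a) needs hypercontractivity at only one end of the circuit, which saves half of the depth.

\begin{lemma}\label{lem:weights}
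(a) Under the condition of Theorem~\ref{thm:easy}(a), $\E_u|w_S|\le\eta^{|S|}$ for all $S$. (b) Under the condition of Theorem~\ref{thm:easy}(b), $|w_S(x)|\le\eta^{|S|}$ for all $S$ and $x$.
\end{lemma}

\begin{proof}
Keep only the set $K$ of qubits within distance $d$ of $S$, so that $|K|\le V|S|$, and delete the gates outside the backward light cone of $S$. Call the resulting noisy circuit $\Phi$, and let $R=2^{|K|}|0\rangle\langle0|^{\otimes K}$. For a set $X$ of qubits, let $\mathcal E_X$ be the channel that replaces $X$ by the maximally mixed state. Put $\Pi=\prod_{c\in S}(\mathrm{id}-\mathcal E_c)$ and $F_x=|x_S\rangle\langle x_S|/u(x_S)$. Expanding the product shows that
\begin{equation}\label{eq:wtrace}
w_S(x)=\ntr\big[\Phi(R)\,\Pi(F_x)\big].
\end{equation}

\emph{Pauli weight.} Let $O=\Pi(F)$ for any Hermitian $F$ on $S$. Then $\mathcal E_c(O)=0$ for each $c\in S$. This property survives backward evolution if we enlarge the set. Indeed, suppose $\mathcal E_X(O')=0$. Noise commutes with $\mathcal E_X$. For a gate layer $\mathcal G$, let $X'$ be the union of $X$ and the supports of the gates that meet $X$. The adjoints of those gates preserve the trace, so they are absorbed by $\mathcal E_{X'}$. The other gates commute with $\mathcal E_{X'}$. Since $\mathcal E_{X'}=\mathcal E_{X'}\mathcal E_X$, we get $\mathcal E_{X'}(\mathcal G^\dagger(O'))=0$.

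Thus, at every stage of the backward evolution of $O$, each Pauli string in its expansion acts nontrivially within distance $d$ of each cell of $S$. A qubit is within distance $d$ of at most $2^D$ cells, so each string has weight at least $|S|/2^D$. Every round of noise therefore multiplies the $2$-norm by at most $e^{-\ep|S|/2^D}$.

\emph{Splitting the circuit.} Let $t=\lceil(\ln V)/(2\ep)\rceil$, so that $V\lambda^{2t}\le1$ and $\ep t\le\frac D2\ln(4d)+1$. Write $\Phi=\Phi_3\Phi_2\Phi_1$, where $\Phi_1$ has $t$ layers and $\Phi_2$ has $s$ layers. Equations~\eqref{eq:hyper} and~\eqref{eq:pure} give $\|\Phi_1(R)\|_2\le2^{|S|}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:master}
\big|\ntr[\Phi(R)\,O]\big|\le\big(2e^{-\ep s/2^D}\big)^{|S|}\,\|\Phi_3^\dagger(O)\|_2 .
\end{equation}

(a) Take $\Phi_3$ empty and $s=d-t$, so that $\ep s\ge C_D-1$. Let $F=\sum_{x_S}\mathrm{sgn}(w_S(x))|x_S\rangle\langle x_S|$. By Eq.~\eqref{eq:wtrace}, the left side of Eq.~\eqref{eq:master} equals $\E_u|w_S|$. As $\Pi$ is an orthogonal projection, $\|\Pi(F)\|_2\le1$. Hence $\E_u|w_S|\le\eta^{|S|}$.

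(b) Give $\Phi_3$ also $t$ layers, so that $\ep s\ge C_D-2$, and take $F=F_x$. Each factor of $\Pi$ at most doubles any norm. With $q=1+\lambda^{2t}$, Eqs.~\eqref{eq:hyper} and~\eqref{eq:pure} give $\|\Phi_3^\dagger(\Pi(F_x))\|_2\le2^{|S|}\|F_x\|_q\le4^{|S|}$. Hence $|w_S(x)|\le(8e^{-\ep s/2^D})^{|S|}\le\eta^{|S|}$.
\end{proof}

\section{Small on average is enough for sampling}\label{sec:sampler}

The cluster expansion needs small weights for the particular outcome under study. Between the two thresholds this can fail badly. Even for the idle circuit, a full cell with all outcomes zero has weight $(1+\lambda^d)^b-1$, which is huge when $b\lambda^d\gg1$. Such cells are rare, but a large processor contains many of them.

We therefore avoid series expansions altogether. Instead, we write down exact linear relations among local quantities, and show that every bounded solution of these relations nearly determines the conditional probability we need. The use of a linear program for this purpose goes back to Moitra~\cite{Moitra}, and the two-copy exploration below is a form of disagreement percolation~\cite{vdB}. What differs here is that the weights have signs and are controlled only on average.

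\subsection{Exact relations}

Fix a set $A$ of cells, a cell $v\in A$ and an outcome $x_A$. Our goal is to estimate
\[
Q=\frac{Z_{A\setminus\{v\}}}{Z_A}=\frac{u(x_v)}{P(x_v|x_{A\setminus\{v\}})} .
\]
All sets of cells below are subsets of $A$, and $S^+$ denotes $S$ together with its neighbors in $A$. For $S\subseteq U$, define
\[
Y(U,S)=\frac1{Z_A}\sum_{T:\;T\cap U=S}w_T .
\]
By Eq.~\eqref{eq:polymer}, $Y(\{v\},\emptyset)=Q$, and
\begin{align}
&Y(\{v\},\emptyset)+Y(\{v\},\{v\})=1,\label{eq:r1}\\
&Y(U,S)=Y(U\cup\{c\},S)+Y(U\cup\{c\},S\cup\{c\})&&\text{if }c\notin U,\label{eq:r2}\\
&Y(U,S)=w_S\,Y(U,\emptyset)&&\text{if }S^+\subseteq U.\label{eq:r3}
\end{align}
The last relation holds because $S$ is then separated from $A\setminus U$.

We will repeatedly use one count. Given $S$, there are at most $2^{\Delta k}$ sets $T\supseteq S$ of size $k$ all of whose connected components meet $S$. Indeed, starting from $S$, such a set is identified by asking in a fixed order whether each neighbor of a known member belongs to it, and this takes at most $\Delta k$ questions.

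Let $m\ge1$ be an integer and $B=2^{(\Delta+2)m+2}$. Call a pair $(U,S)$ \emph{admissible} if $U$ is connected, $v\in U$, $|U|\le m$ and $S\subseteq U$. By the count above, there are at most $\sum_{k=1}^m2^{(\Delta+1)k}\le2^{(\Delta+1)m+1}$ admissible pairs. Call $x_A$ \emph{tame} if
\begin{equation}\label{eq:r4}
|Y(U,S)|\le B\,\zeta^{|S|}\qquad\text{for all admissible }(U,S).
\end{equation}

\begin{lemma}\label{lem:tame}
(a) If $\E_u|w_S|\le\eta^{|S|}$ for all $S$, then $x_A$ drawn from $P$ is tame with probability at least $1-2^{-m}$. (b) If $|w_S(x)|\le\eta^{|S|}$ for all $S$ and $x$, then every $x_A$ is tame.
\end{lemma}

\begin{proof}
In the definition of $Y$, group the terms by the union of the components that meet $S$, and sum over the rest with Eq.~\eqref{eq:polymer}. This gives
\begin{equation}\label{eq:closure}
Y(U,S)=\sum_Tw_T\,\frac{Z_{A\setminus(U\cup T^+)}}{Z_A},
\end{equation}
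where now $T\cap U=S$ and all components of $T$ meet $S$.

(a) Since $P(x_A)=Z_Au(x_A)$, averaging over $P$ cancels the denominator. The two remaining factors depend on disjoint cells, so they are independent under $u$, and the second has mean one. Therefore
\[
\E_P|Y(U,S)|\le\sum_T\E_u|w_T|\le\sum_{k\ge|S|}(2^\Delta\eta)^k\le2\zeta^{|S|}.
\]
By Markov's inequality, each admissible pair violates Eq.~\eqref{eq:r4} with probability at most $2/B$. The union bound gives a total of at most $2^{-m}$.

(b) We use a standard induction~\cite{Dobrushin} on $|A|$ to show that $Z_A\ge Z_{A\setminus\{v\}}/2$ for all $A$ and $v\in A$. Equation~\eqref{eq:polymer} gives $Z_A-Z_{A\setminus\{v\}}=\sum_Tw_TZ_{A\setminus T^+}$, summed over connected $T\ni v$. By the hypothesis for smaller sets, $Z_{A\setminus T^+}\le2^{(\Delta+1)|T|}Z_{A\setminus\{v\}}$. The sum is thus at most $Z_{A\setminus\{v\}}\sum_{k\ge1}\zeta^k\le Z_{A\setminus\{v\}}/2$ in absolute value, which completes the induction.

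It follows that the ratio in Eq.~\eqref{eq:closure} is at most $2^{|U|+(\Delta+1)|T|}$. Hence $|Y(U,S)|\le2^m\sum_{k\ge|S|}\zeta^k\le B\zeta^{|S|}$.
\end{proof}

\subsection{Every solution is a good solution}

\begin{infobox}{The classical sampler.}\label{box:sampler}
\textbf{Linear program.} Given $A$, $v$ and $x_A$, introduce a real unknown $y(U,S)$ for each admissible pair. Impose Eqs.~\eqref{eq:r1}--\eqref{eq:r4} with $y$ in place of $Y$, whenever all the pairs involved are admissible. Find any feasible point and return $\tilde Q=y(\{v\},\emptyset)$.

\textbf{Sampling.} Number the cells $1,\dots,N$. For $v=1,\dots,N$, let $A=\{1,\dots,v\}$ and solve the program for each possible $x_v$, with the earlier outcomes fixed. If all the programs return positive values, draw $x_v$ with probability proportional to $1/\tilde Q$. Otherwise draw it uniformly.
\end{infobox}

The program of Box~\ref{box:sampler} involves only weights of at most $m$ cells. It generally has many solutions, but they nearly agree on the one number we need.

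\begin{lemma}\label{lem:lp}
If $x_A$ is tame, the program is feasible, and every feasible point satisfies $|\tilde Q-Q|\le16\,\zeta^{-1}2^{-m}$.
\end{lemma}

\begin{proof}
The true values $Y$ are feasible. Let $y$ be any feasible point. We build a forest whose nodes are triples $(U,S,S')$ with $S,S'\subseteq U$. Its four roots have $U=\{v\}$. At each node put $\Gamma=S\cup S'\cup\{v\}$, and proceed as follows.
\begin{itemize}
\item If $\Gamma^+\subseteq U$, the node is a \emph{closed} leaf.
\item Otherwise, if $|U|=m$, it is an \emph{open} leaf.
\item Otherwise, let $c$ be the first cell of $\Gamma^+\setminus U$. The node has four children, obtained by adding $c$ to $U$ and to neither, one or both of $S$ and $S'$.
\end{itemize}
At every node, the pairs $(U,S)$ and $(U,S')$ are admissible and $U\subseteq\Gamma^+$. There are at most $4^m$ leaves, and the forest is symmetric under the exchange $S\leftrightarrow S'$.

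Assign to each node the value
\[
\big(\mathbf 1[v\notin S]-\mathbf 1[v\notin S']\big)\,Y(U,S)\,y(U,S').
\]
By Eq.~\eqref{eq:r1}, the values of the roots add up to $Q-\tilde Q$. By Eq.~\eqref{eq:r2}, the value of a node is the sum of the values of its children. So $Q-\tilde Q$ is the sum over all leaves.

At a closed leaf, Eq.~\eqref{eq:r3} gives $Y(U,S)\,y(U,S')=w_Sw_{S'}\,Y(U,\emptyset)\,y(U,\emptyset)$. This is symmetric in $S$ and $S'$, while the prefactor is antisymmetric. The closed leaves therefore cancel exactly, however large their weights are.

At an open leaf, $m=|U|\le(\Delta+1)|\Gamma|$, so $|S|+|S'|\ge m/(\Delta+1)-1$. Applying Eq.~\eqref{eq:r4} to both $Y$ and $y$, we obtain
\[
|Q-\tilde Q|\le4^mB^2\zeta^{m/(\Delta+1)-1}=16\,\zeta^{-1}2^{-m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:easy}]
Put $\beta=2^{b+4-m}/\zeta$ and take $m$ so large that $\beta\le1/3$. Call a history $x_{A\setminus\{v\}}$ \emph{good} if all its extensions $x_A$ are tame. Since $Q\ge u(x_v)\ge2^{-b}$, Lemma~\ref{lem:lp} gives $|\tilde Q/Q-1|\le\beta$ for all extensions of a good history. After normalization, the sampler's conditional probabilities are then within a factor $(1+\beta)/(1-\beta)\le1+3\beta$ of the true ones.

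In case (b), Lemmas~\ref{lem:weights} and~\ref{lem:tame} show that all histories are good. Hence $\tilde P(x)$ is within a factor $(1+3\beta)^N$ of $P(x)$.

In case (a), each bad history has an extension that is not tame, and by (F2) this extension has conditional probability at least $(\ep/2)^b$. By Lemmas~\ref{lem:weights} and~\ref{lem:tame}, bad histories thus have probability at most $(2/\ep)^b2^{-m}$ under $P$. Couple the sampler to the exact sequential sampler for as long as their histories agree. This bounds the total variation distance by
\[
N\big[3\beta+(2/\ep)^b2^{-m}\big].
\]

In both cases, the error is at most $\alpha/2$ for $m=\lceil\log_2(N/\alpha)\rceil+m_0$, with $m_0$ depending only on $D,\ep,d$. The remaining $\alpha/2$ covers the rounding needed to draw with fair coins. Each program has $2^{O(m)}$ unknowns and constraints. By (F3), its rational coefficients are computable in time $2^{O(mV)}$ times a polynomial. Linear programming takes polynomial time~\cite{Khachiyan}, and we solve at most $2^bN$ programs. The total time is therefore polynomial in $n$ and $1/\alpha$.
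\end{proof}

\section{Noisy processors can cool themselves}\label{sec:cooling}

We now show that a processor can stay powerful almost until the bounds above apply. The idea is to idle for most of the time, and then to concentrate the remaining polarization into a few qubits. This is \emph{algorithmic cooling}~\cite{ABIN,SV}, whose cost on a lattice was studied for nonunital noise in Ref.~\cite{SS}. To reach the optimal constants, we have to cool regions of side $L\sim1/\ep$ within a fraction of the coherence time, even though many errors occur in each region.

\subsection{Computing on a sparse lattice}\label{sec:sparse}

Divide the lattice into cubes of side $L$, and keep one \emph{data qubit} at the lowest corner of each cube. A layer of gates between data qubits of adjacent cubes takes a \emph{round} of $2L-1$ physical layers. One qubit of each pair is moved next to its partner by $L-1$ SWAP gates, the gate is applied, and the qubit is moved back. The paths of different pairs are disjoint. Since all qubits suffer the same noise, a SWAP merely relabels them. The data qubits therefore undergo the intended gates with independent depolarizing noise in between, and are unaffected by the other qubits.

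We use two elementary bounds. First, $\lambda^\tau\ge1-\ep\tau$. Second, if $\ep$ is small and $\ep d\le D\ln(1/\ep)$, then
\begin{equation}\label{eq:idle}
\lambda^d\ge e^{-\ep d-\ep^2d}\ge e^{-1-\ep d}.
\end{equation}

\subsection{Cooling with postselection}

We first need a shallow planar circuit that remains hard in the presence of noise. We obtain one by applying the teleportation argument of Terhal and DiVincenzo~\cite{TD} to a fault-tolerant circuit. The published ingredients are collected in Box~\ref{box:post}.

\begin{infobox}{Postselection and fault tolerance.}\label{box:post}
\textbf{Postselection.} The class PostBQP consists of the languages decided by uniform polynomial-size quantum circuits conditioned on an event of nonzero probability. One may use Hadamard and Toffoli gates, so that this probability is at least $2^{-\mathrm{poly}}$, and take the conditional error to be $0.01$. Aaronson~\cite{Aaronson} proved that $\mathrm{PostBQP}=\mathrm{PP}$. If this class is contained in its classical analog PostBPP, the polynomial hierarchy collapses to its third level~\cite{BJS}.

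\textbf{Threshold theorem on a line~\cite{AB}.} There is a constant $\ep_{\rm th}>0$ with the following property. Any circuit can be compiled, in time polynomial in its size and in $\log(1/\alpha)$, into a circuit on a line of qubits, made of resets and of nearest-neighbor gates from a fixed finite set. If each location fails independently with probability at most $\ep_{\rm th}$, the efficiently decoded output is within total variation distance $\alpha$ of the ideal one. We may assume that the gates act on at most two qubits, since decomposing larger gates only changes $\ep_{\rm th}$.
\end{infobox}

\begin{lemma}\label{lem:shallow}
There is $\ep_*>0$ such that every language in PostBQP has a uniform family of depth-three unitary circuits on the square lattice with the following property. Suppose the inputs are flipped independently with probabilities at most $\ep_*$, and each layer is followed by independent depolarizing noise of strength at most $\ep_*$. Then, conditioned on an efficiently checkable event of nonzero probability, an efficiently computable function of the output is the correct answer with probability at least $0.9$.
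\end{lemma}

\begin{proof}
Compile the PostBQP circuit onto a line, with $\alpha=2^{-\mathrm{poly}}$ much smaller than its postselection probability. Represent wire $i$ by a lattice row with qubits $p_{i,1},q_{i,1},p_{i,2},q_{i,2},\dots$, where the second index labels the time step. The three layers are as follows.
\begin{enumerate}
\item Prepare a Bell pair on each $(q_{i,t},p_{i,t+1})$.
\item Apply the gates of step $t$ to the column $p_{\cdot,t}$, for all $t$ at once.
\item Rotate each pair $(p_{i,t},q_{i,t})$ so that its readout is a Bell measurement.
\end{enumerate}
Postselect on the outcomes that teleport $p_{i,t}$ to $p_{i,t+1}$ without correction. If step $t$ resets wire $i$, omit this Bell pair and Bell measurement, ignore $p_{i,t}$, and let $p_{i,t+1}$ start from $|0\rangle$. The last column carries the output.

Write the noise as random Pauli errors. For any fixed pattern of errors, each prepared pair remains a Bell state. Taking the Bell measurements in order of $t$, each therefore yields the desired outcome with probability exactly $1/4$. Thus the postselection does not bias the distribution of errors. Each wire segment acquires a Pauli error determined by at most eight physical error locations, and different segments use different locations. The conditional output is therefore that of the circuit on the line with independent faults of probability $O(\ep_*)$. For small $\ep_*$ the threshold theorem applies, and we finally condition on the decoded postselection bit.
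\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We realize the circuits of Lemma~\ref{lem:shallow} on data qubits, using a single plane of cubes if $D>2$.

\emph{Fields.} Say that a classical bit has \emph{field} $h\ge0$ if its polarization is $\tanh h$. Noise that multiplies the polarization by $\theta$ changes the field to
\[
f_\theta(h)=\operatorname{artanh}(\theta\tanh h),\qquad f_\theta'(h)=\frac\theta{1+(1-\theta^2)\sinh^2h}.
\]
So $f_\theta$ is increasing and concave, with $f_\theta(0)=0$ and slope at most one. It increases with $\theta$, and $f_\theta\circ f_{\theta'}=f_{\theta\theta'}$. The bound on the slope gives
\begin{equation}\label{eq:postpone}
f_\theta(h)+g\ge f_\theta(h+g)\qquad(g\ge0).
\end{equation}
Now apply a CNOT from a \emph{collector} with field $h$ to an independent \emph{donor} with field $g$. Let the donor suffer noise $\theta$, and condition on reading it as $0$. By Bayes' rule, the collector then has field $h+f_\theta(g)$.

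\emph{Parameters.} Define $H$ by $e^{-H}=\ep_*/2$. Choose a constant $\kappa\in(0,\ep_*]$ so small that $\theta=1-\kappa$ satisfies $f_\theta(H)\ge H/2$. By concavity,
\begin{equation}\label{eq:concave}
f_\theta(h)\ge\tfrac12\min(h,H).
\end{equation}
If $d\le\kappa/\ep$, we simply idle for $d-3$ layers and run the circuit of Lemma~\ref{lem:shallow}. Otherwise, let $L=\lfloor\kappa/((D+6)\ep)\rfloor$, which is at least $4$ for small $\ep$. The active part of our circuit will last $\tau=D(L-1)+3(2L-1)\le\kappa/\ep$ layers, so that $\lambda^\tau\ge\theta$. We idle for the first $d-\tau$ layers. By Eq.~\eqref{eq:idle}, all qubits then have field at least $h_0=e^{C-1}\ep^D$.

\emph{Sweeps.} In each cube, consider the rows along the first axis. The qubit at the far end of a row is its collector. It moves to the near end in $L-1$ layers, each consisting of a CNOT onto the next qubit followed by a SWAP; this is a single two-qubit gate. The collectors now fill a face of the cube. We repeat the sweep on this face along the second axis, and so on. After $D$ sweeps one collector remains, at the corner, and it serves as the data qubit. We then run the three rounds of Sec.~\ref{sec:sparse}, and postselect all donors on $0$.

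After its CNOT, a donor is only swapped and depolarized. We may therefore treat it as read out immediately, with the corresponding noise. The state during the sweeps is diagonal, and the surviving bits remain independent under this conditioning.

Suppose all bits entering a sweep have field at least $h_{j-1}$. Each donor suffers at most $\tau$ rounds of noise from then on, so it contributes at least $f_\theta(h_{j-1})$. By Eq.~\eqref{eq:postpone}, moving the collector's own noise to the end of the sweep can only lower its field. The collector thus ends with field at least
\[
f_\theta\big(Lf_\theta(h_{j-1})\big)\ge\min(Lh_{j-1}/4,\;H/2)=:h_j,
\]
where we used Eq.~\eqref{eq:concave} twice. Hence $h_D=\min\big((L/4)^Dh_0,\,H/2\big)$. As $L\ep$ is bounded below by a positive constant, $h_D=H/2$ for a sufficiently large constant $C$.

\emph{Conclusion.} Conditioned on the donors, the data qubits are independent, and each is flipped with probability at most $e^{-H}=\ep_*/2$. Transport before the first gate adds at most $\kappa/2\le\ep_*/2$. Every later interval of noise has strength at most $\kappa\le\ep_*$. So Lemma~\ref{lem:shallow} applies. A classical sampler with relative error $1/2$ increases a conditional probability by a factor of at most $3$. It would thus decide the language with conditional error at most $0.3$. This gives $\mathrm{PostBQP}\subseteq\mathrm{PostBPP}$, and the collapse follows.
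\end{proof}

\subsection{Cooling without postselection}

Without postselection we use recursive majority votes. Votes among three bits would waste too much polarization, so we vote in large groups. One might fear that gate errors of order $\ep$ would swamp a polarization as small as $\ep^{D/2}$. They do not, because a faulty gate is still unital and cannot create a bias from nothing.

\begin{proof}[Proof of Theorem~\ref{thm:emulate}]
We may assume $a<D/2$. Put $\lambda_0=1-\ep_0$ and $\kappa=1-\lambda_0^{1/8}$. A circuit in $\mathcal C'(D,\ep_0,d_0)$ starts from independent diagonal qubits of polarization $\lambda_0$ and applies $d_0-1$ noisy layers.

It suffices to prepare independent diagonal data qubits of a known polarization at least $\lambda_0^{1/2}$, with the preparation and the subsequent $d_0-1$ rounds lasting at most $\kappa/\ep$ layers in total. The noise on the data is then everywhere weaker than in the target circuit. We make up the difference by multiplying the gates by random Pauli operators, drawn classically in advance. Averaged over these choices, the data qubits have exactly the target distribution. A classical sampler for $\mathcal C(D,\ep,d)$, run on the randomly chosen circuit, thus samples the target. The number of qubits grows only by the constant factor $L^D$.

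If $d\le\kappa/\ep$, idling suffices and we take $L=1$. Assume from now on that $d>\kappa/\ep$.

\emph{Ideal votes.} For odd $k$, let $\mu(\delta)$ be the polarization of the majority of $k$ independent bits of polarization $\delta$. Its derivative is proportional to $(1-\delta^2)^{(k-1)/2}$. So $\mu$ is increasing and concave on $[0,1]$, with $\mu(0)=0$ and $\mu(1)=1$. In particular, $\mu(\delta)\ge\delta$ and $\mu(\theta\delta)\ge\theta\mu(\delta)$ for $\theta\in[0,1]$. Hoeffding's inequality gives $\mu(\delta)\ge1-2e^{-k\delta^2/2}$.

Choose $\sigma>0$ with $1-2e^{-\sigma^2/2}\ge\lambda_0^{1/4}$. Then choose an odd $r\ge3$ with $r^{a/2}\ge\sigma/\sqrt{\lambda_0}$, and let $k=r^D$. We have $\sigma/\sqrt k\le1$, and concavity gives
\begin{equation}\label{eq:majority}
\mu(\delta)\ge\lambda_0^{1/4}\min\big(1,\;\delta\sqrt k/\sigma\big).
\end{equation}
Majority is a balanced function, so some permutation of $\{0,1\}^k$ writes it into one bit. Fix an exact decomposition $M$ of this permutation into nearest-neighbor gates on a cube of side $r$, with the output at the lowest corner. The size of $M$ does not depend on $\ep$.

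\emph{Recursion.} Let $L=r^J$. At level $j=1,\dots,J$, each cube of side $r^j$ contains $k$ survivors, one from each subcube; at the first level, all qubits count as survivors. We bring them to the corner of the cube by SWAP gates and apply $M$. We then dephase the output qubit by a random $Z$ gate, again drawn in advance, and keep it as the new survivor.

Exchanging the contents of two sites takes at most $2Dr^j$ layers. Hence level $j$ takes at most $Gr^j$ layers, for a constant $G$ independent of $\ep$. All levels and rounds together take at most $2(G+d_0)L$ layers. Let $L$ be the largest power of $r$ for which this is at most $\kappa/\ep$, so that $L\ep$ is bounded below by a positive constant. We idle for the remaining layers at the start. By Eq.~\eqref{eq:idle}, the polarization entering the first level is $\delta_0\ge e^{-1}\ep^{D/2-a}$.

\emph{Noisy votes.} The survivors of level $j$ are independent and diagonal, with a common polarization $\delta_j$. Transport multiplies the polarization by at least $\lambda_0^{1/8}$. Let $\pi=O(\ep)$ be the probability that at least one of the $k$ qubits is depolarized during $M$. For any pattern of such errors, $M$ remains a unital channel, so a maximally mixed input would give zero polarization. The actual input is within $k\delta_{j-1}$ of the maximally mixed state in trace norm. A faulty vote therefore has polarization at least $-k\delta_{j-1}\ge-k\mu(\delta_{j-1})$. For small $\ep$,
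\[
\delta_j\ge\big[(1-\pi)\lambda_0^{1/8}-\pi k\big]\mu(\delta_{j-1})\ge\lambda_0^{1/4}\mu(\delta_{j-1})\ge\min\big(\lambda_0^{1/2},\;r^{(D-a)/2}\delta_{j-1}\big),
\]
where the last step uses Eq.~\eqref{eq:majority} and the choice of $r$. Iterating gives $\delta_J\ge\min\big(\lambda_0^{1/2},\,L^{(D-a)/2}\delta_0\big)$. The second entry is at least a positive constant times $\ep^{-a/2}$. Hence $\delta_J\ge\lambda_0^{1/2}$ for small $\ep$. The value of $\delta_J$ is a constant that can be computed from $M$, $\ep$ and $d$, which completes the proof.
\end{proof}

\section{Conclusion and outlook}\label{sec:outlook}

For local processors without resets, the quantum advantage threshold is set by two of the benchmarks discussed in Ref.~\cite{Review}: the error rate and the connectivity. Measured in coherence times, the relative-error threshold is the logarithm of the number of qubits that can be reached in one coherence time. The additive-error threshold is at most half of that.

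The window between the two carries a practical lesson. Hardness arguments based on postselection are often offered as evidence of quantum advantage. In this window such an argument is valid, and yet no experiment with polynomially many runs can reliably distinguish the device from a classical sampler of suitably chosen accuracy.

Our results have the following limitations.
\begin{itemize}
\item They are asymptotic. The constants were not optimized ($C_2\approx631$), and the degree of the sampler's running time grows as $d^D$. We make no claim about simulating a particular existing device.
\item Equation~\eqref{eq:dadd} is one side of a proved alternative. Whether any class of constant-depth noisy local circuits is hard with additive error remains open~\cite{NRYZG}. Theorem~\ref{thm:emulate} shows that a single hard class with noisy preparation would fix the constant at $D/2$.
\item The two sides of Eq.~\eqref{eq:drel} differ by a term of order $\ln\ln(1/\ep)$, whose true coefficient we have not determined.
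\end{itemize}

Finally, the sampler of Sec.~\ref{sec:sampler} uses nothing about quantum circuits beyond (F1)--(F3) and the average size of the weights. It may therefore apply to other distributions with a finite range of dependence, where rare regions obstruct the cluster expansion.

\end{document}
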